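\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[The Waring problem for elementary symmetric polynomials]
{The Waring problem for elementary symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Lee}, Lee computed the Waring rank of the elementary symmetric
polynomials of odd degree and gave bounds in even degree. We solve the even
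case: in $n$ variables and degree $2k$ the rank is
$\binom nk+2\sum_{j=0}^{k-2}\binom{n-1}{j}$. The proof gives the rank of a
larger family of forms, which contains quaternary forms of higher than generic
rank in every even degree $d\ge4$. We also show that, in odd degree
$3\le d<n$, Lee's decomposition is the only minimal one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Waring rank of a form of degree $d$ is the least number of $d$-th powers of
linear forms needed to express it as a linear combination. It is known for
general forms \cite{AH} and for monomials \cite{CCG}, but there are few other
families for which it has been found in all degrees and in any number of
variables. A basic test case is the elementary symmetric polynomial
\[
e_{n,d}=\sum_{1\le i_1<\dots<i_d\le n}X_{i_1}\cdots X_{i_d}.
\]
Its rank is the least number of evaluations from which a fixed linear formula
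recovers the sum of the squarefree coefficients of a form of degree $d$. For
this reason it also appears in the theory of counting algorithms \cite{Pratt}.

Lee \cite{Lee} determined the rank of $e_{n,d}$ for odd $d$. For $d=2k$ his
upper and lower bounds differ by $\binom{n-1}{k}$ and, to our knowledge, the
exact value was known only for $d=2$ and $d=n$. For instance, his bounds place
the rank of $e_{5,4}$ between $10$ and $16$. In this note we compute the rank
for every even $d$; in this example it is $12$.

Our starting point is the idea behind Mir\'o-Roig's proof of a conjecture of
Harbourne, Schenck and Seceleanu \cite{MR}. She links the ideal
$(x_1^2,\dots,x_n^2,(x_1+\dots+x_n)^2)$ to the annihilator of $e_{n,n-2}$ by
means of the squares of the variables. The resulting Gorenstein algebra is
relatively compressed, so its Hilbert function is known exactly, and her
argument ends with a count in one well chosen degree. We use the same link for
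both of our bounds. For the lower bound, we count in the middle degree the
multiples of $x_1^2$ that cannot vanish on the points of a decomposition. For
the upper bound, we replace the complete intersection by a grid of points and
the power of $x_1+\dots+x_n$ by a product of parallel hyperplanes. In even
degree the obvious grid has the wrong parity, and one hyperplane is wasted.
Doubling a single coordinate of the grid repairs this, and then the two bounds
agree.

The argument still works when all variables but one are repeated. In this way
we obtain quaternary forms of even degree whose rank exceeds the generic rank.
Buczy\'nski and Teitler \cite{BT} had found such forms in odd degree.

\vspace{3mm}

Section 2 collects the definitions and the earlier results, and closes with the
statement of the main theorem. Section 3 contains its proof.

\section{Background and preliminary results}

We work over an algebraically closed field $K$ of characteristic zero. The ring
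$R=K[x_1,\dots,x_n]$, $n\ge2$, acts on $E=K[X_1,\dots,X_n]$ by differentiation,
and we write $f\circ F$ for this action. For $F\in E_d$, we denote by $h_F$ the
Hilbert function of $R/\Ann(F)$. Thus $h_F(j)$ is the rank of the pairing
\[
R_j\times R_{d-j}\longrightarrow K,\qquad (f,g)\mapsto fg\circ F,
\]
and $h_F(j)=h_F(d-j)$. If $Z\subset\PP^{n-1}$ is a zero-dimensional scheme,
$I_Z$ is its saturated ideal and $H_Z$ is the Hilbert function of $R/I_Z$.
Hilbert functions vanish in negative degrees, and empty sums are zero.

For $p\in K^n$ put $L_p=p_1X_1+\dots+p_nX_n$. If $f\in R_j$ and $j\le d$, then
\begin{equation}\label{evaluation}
f\circ L_p^d=\frac{d!}{(d-j)!}\,f(p)\,L_p^{d-j}.
\end{equation}

\begin{definition}
The \emph{Waring rank} $\rk(F)$ of $F\in E_d$ is the least $r$ such that
$F=\sum_{i=1}^r\lambda_iL_{p_i}^d$ with $\lambda_i\in K$ and $p_i\in K^n$. A
decomposition with $\rk(F)$ summands is called \emph{minimal}. The
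\emph{cactus rank} $\crk(F)$ is the least degree of a zero-dimensional scheme
$Z$ with $I_Z\subset\Ann(F)$.
\end{definition}

By (\ref{evaluation}), the set $Z$ of the points $[p_i]$ of any decomposition
of $F$ satisfies $I_Z\subset\Ann(F)$. Hence $\crk(F)\le\rk(F)$.

\begin{definition}
Let $a=(a_1,\dots,a_n)$ be a vector of positive integers, let
$|a|=a_1+\dots+a_n$, and let $0\le d\le|a|$. We set
\[
F_{a,d}=\sum_{|\alpha|=d}\binom{a_1}{\alpha_1}\cdots\binom{a_n}{\alpha_n}X^\alpha .
\]
This is the coefficient of $z^d$ in $\prod_i(1+zX_i)^{a_i}$. In other words, it
is the elementary symmetric polynomial in which $X_i$ is repeated $a_i$ times.
In particular, $F_{(1,\dots,1),d}=e_{n,d}$.
\end{definition}

We shall use two known results. The first is due to Stanley \cite{Stanley} and
Watanabe \cite{Watanabe}, and the second to Alexander and Hirschowitz \cite{AH}.

\begin{proposition}\label{SLP}
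Let $\fa=(x_1^{a_1+1},\dots,x_n^{a_n+1})$ and $\ell=x_1+\dots+x_n$. For
$0\le j\le|a|/2$, multiplication by $\ell^{|a|-2j}$ is a bijection from
$[R/\fa]_j$ to $[R/\fa]_{|a|-j}$.
\end{proposition}

\begin{proposition}\label{generic}
A general form of degree $d\ge3$ in $n$ variables has rank
$\lceil\frac1n\binom{n+d-1}{d}\rceil$, except for
$(n,d)=(3,4),(4,4),(5,4),(5,3)$, where the rank is one more.
\end{proposition}

For elementary symmetric polynomials, Lee \cite{Lee} proved that
$\rk(e_{n,2k+1})=\sum_{j=0}^k\binom nj$ and that
\[
\sum_{j=0}^k\binom nj-\binom{n-1}{k}\ \le\ \rk(e_{n,2k})\ \le\ \sum_{j=0}^k\binom nj .
\]
There is also the catalecticant bound $\rk(e_{n,2k})\ge\binom nk$.

Concerning forms of high rank, Buczy\'nski and Teitler \cite{BT} showed that in
four variables and odd degree some forms have rank higher than the generic one.
De Paris \cite{DP} constructed ternary forms of degree $2k$ and rank
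$k^2+k+1$. These works leave the following questions.

\begin{question}\label{quest}
(1) What is the Waring rank of $e_{n,2k}$?

(2) Are there quaternary forms of even degree $d\ge4$ whose rank is higher than
the generic rank?
\end{question}

Our main result answers both.

\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] Let $a_1=1$ and $1\le d\le|a|$. Let $B(j)$ be the number of
monomials of degree at most $j$ that divide $x_2^{a_2}\cdots x_n^{a_n}$. Then
\[
\rk(F_{a,d})=B(\lfloor d/2\rfloor)+B(\lceil d/2\rceil-2),
\]
and there is a minimal decomposition defined over $\mathbb Q$.
\item[(2)] For $2\le 2k\le n$,
\[
\rk(e_{n,2k})=\crk(e_{n,2k})=\binom nk+2\sum_{j=0}^{k-2}\binom{n-1}{j}.
\]
\item[(3)] For every $k\ge2$, the quaternary form $F_{(1,k,k,k),2k}$ has rank
$\binom{k+3}{3}+\binom{k+1}{3}$, which is higher than the generic rank. The
quartics $F_{(1,2,\dots,2),4}$ in five and six variables also have higher than
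generic rank.
\item[(4)] If $d$ is odd and $3\le d<n$, then $e_{n,d}$ has exactly one minimal
decomposition, up to the order of the summands.
\end{itemize}
\end{theorem}

\section{Proof of the main Theorem}

We first describe the link, then prove the lower and the upper bound, and
finally study the schemes that compute the rank of $e_{n,d}$. The next lemma
says that $R/\Ann(F_{a,d})$ is relatively compressed with respect to a monomial
complete intersection. For $e_{n,n-2}$ it is contained in
\cite[Propositions 3.2 and 3.4]{MR}. The general case is also known (see
\cite{Dan}), and we include the short proof.

\begin{lemma}\label{link}
Let $\fa=(x_1^{a_1+1},\dots,x_n^{a_n+1})$, $\ell=x_1+\dots+x_n$ and $s=|a|-d$.
Then $\Ann(F_{a,d})=\fa:\ell^s$, and $[\Ann(F_{a,d})]_j=[\fa]_j$ for all
$j\le d/2$.
\end{lemma}

\begin{proof}
Expanding $\ell^s$ gives $\ell^s\circ X^a=s!\,F_{a,d}$. Since
$\Ann(X^a)=\fa$, the first assertion follows. If $0\le j\le d/2$, then
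$s\le|a|-2j$, so multiplication by $\ell^s$ is injective on $[R/\fa]_j$ by
Proposition \ref{SLP}. This is the second assertion.
\end{proof}

The lower bound holds for any form that is linear in one variable. Its proof
combines two familiar devices. One is Sylvester's rank inequality, applied to a
catalecticant in the spirit of \cite{LT}. The other is to discard the points
lying on a hyperplane, as in \cite{CCG} and \cite{DT}.

\begin{proposition}\label{lower}
Let $F\in E_d$ satisfy $x_1^2\circ F=0$ and $F':=x_1\circ F\ne0$. If
$u,v\ge0$ and $u+v=d$, then
\[
\rk(F)\ \ge\ h_F(u)+\sum_{j=0}^{u-2}h_{F'}(j)+\sum_{j=0}^{v-2}h_{F'}(j).
\]
\end{proposition}

\begin{proof}
Let $F=\sum_{i=1}^r\lambda_iL_{p_i}^d$ be a minimal decomposition, so that all
$\lambda_i\ne0$. Define $\ev(f)=(f(p_1),\dots,f(p_r))\in K^r$ and
$U_j=\ev(R_j)$. Endow $K^r$ with the nondegenerate symmetric bilinear form
$\langle y,z\rangle=d!\sum_i\lambda_iy_iz_i$. By (\ref{evaluation}),
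\[
fg\circ F=\langle\ev(f),\ev(g)\rangle\qquad\text{for } f\in R_u,\ g\in R_v .
\]
Hence the form has rank $h_F(u)$ on $U_u\times U_v$. Its two kernels there are
$N=U_u\cap U_v^\perp$ and $N'=U_v\cap U_u^\perp$. As
$\dim U_u=h_F(u)+\dim N$ and $N'\subset U_u^\perp$, we get
\begin{equation}\label{gram}
r=\dim U_u+\dim U_u^\perp\ \ge\ h_F(u)+\dim N+\dim N'.
\end{equation}

Let $Z'$ be the set of those points $[p_i]$ that lie off the hyperplane
$x_1=0$. Since $x_1^2\circ F=0$, we have $\ev(x_1^2R_{u-2})\subset N$.
Moreover, $\ev(x_1^2f)=0$ if and only if $f$ vanishes on $Z'$. Therefore
\begin{equation}\label{kernels}
\dim N\ge H_{Z'}(u-2)\qquad\text{and, likewise,}\qquad \dim N'\ge H_{Z'}(v-2).
\end{equation}

By (\ref{evaluation}), $F'$ is a linear combination of the powers
$L_{p_i}^{d-1}$ with $[p_i]\in Z'$. Thus $I_{Z'}\subset\Ann(F')$. We also have
$x_1\in\Ann(F')$, and $x_1$ is a nonzerodivisor on $R/I_{Z'}$. Hence, for all
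$j$,
\[
H_{Z'}(j)-H_{Z'}(j-1)=\dim[R/(I_{Z'},x_1)]_j\ \ge\ h_{F'}(j).
\]
Summing over $j$ gives $H_{Z'}(i)\ge\sum_{j=0}^{i}h_{F'}(j)$ for all $i$. Now
(\ref{gram}) and (\ref{kernels}) give the result.
\end{proof}

We turn to the upper bound. Fix $a$ with $a_1=1$, and let $1\le d\le|a|$. Write
$a'=(a_2,\dots,a_n)$ and $s=|a|-d$, so that $|a'|=d+s-1$. Set
\[
c=\begin{cases}1&\text{if $d$ is odd,}\\ 2&\text{if $d$ is even,}\end{cases}
\qquad\qquad P(z)=\prod_{i=1}^{s}(z-s-1+2i).
\]
The polynomial $P$ is monic with roots $s-1,s-3,\dots,-(s-1)$, and
$P(-z)=(-1)^sP(z)$. For an integer vector $m=(m_2,\dots,m_n)$ with
$0\le m_i\le a_i$, put
\[
p_m=(c,\,a_2-2m_2,\dots,a_n-2m_n),\qquad
w_m=(-1)^{|m|}\prod_{i=2}^n\binom{a_i}{m_i}.
\]

\begin{proposition}\label{upper}
With this notation,
\begin{equation}\label{identity}
c\,2^{|a'|}\,d!\,s!\;F_{a,d}=\sum_m w_m\,P(c+|a'|-2|m|)\,L_{p_m}^d .
\end{equation}
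Exactly $B(\lfloor d/2\rfloor)+B(\lceil d/2\rceil-2)$ of the summands are
nonzero.
\end{proposition}

\begin{proof}
For a polynomial $g(y_1,\dots,y_n)$ with coefficients in $E$, define
\[
\Delta(g)=\sum_m w_m\big(g(c,a'-2m)-g(-c,a'-2m)\big).
\]
On a monomial $y^\gamma$, this sum factors as
\[
\Delta(y^\gamma)=\big(c^{\gamma_1}-(-c)^{\gamma_1}\big)
\prod_{i=2}^n\ \sum_{m_i=0}^{a_i}(-1)^{m_i}\binom{a_i}{m_i}(a_i-2m_i)^{\gamma_i}.
\]
The $i$-th factor is a finite difference of order $a_i$, so it vanishes when
$\gamma_i<a_i$. When $\gamma_i=a_i$, it equals $2c$ for $i=1$ and
$2^{a_i}a_i!$ for $i\ge2$. Consequently, if $\deg g\le|a|$, then $\Delta(g)$ is
$2c\,2^{|a'|}a!$ times the coefficient of $y^a$ in $g$, where
$a!=a_1!\cdots a_n!$.

We apply this to
\[
g(y)=P(y_1+\dots+y_n)\,(y_1X_1+\dots+y_nX_n)^d,
\]
which has degree $s+d=|a|$ in $y$. Since $P$ is monic, the coefficient of $y^a$
is
\[
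\sum_{|\alpha|=d,\ \alpha\le a}\frac{s!}{(a-\alpha)!}\,\frac{d!}{\alpha!}\,X^\alpha
=\frac{d!\,s!}{a!}\,F_{a,d}.
\]
So $\Delta(g)$ is twice the left side of (\ref{identity}). On the other hand,
$g(-y)=(-1)^{|a|}g(y)$, $w_{a'-m}=(-1)^{|a'|}w_m$ and $|a|=|a'|+1$. These give
\[
-w_m\,g(-c,a'-2m)=w_{a'-m}\,g(p_{a'-m}).
\]
Hence $\Delta(g)=2\sum_m w_m\,g(p_m)$, which is twice the right side of
(\ref{identity}).

It remains to count the summands. Let $z_m=c+|a'|-2|m|=c+d+s-1-2|m|$. Our
choice of $c$ makes $c+d$ even, so $z_m\equiv s-1\pmod 2$. Therefore
$P(z_m)\ne0$ if and only if $z_m\ge s+1$ or $z_m\le-s-1$. The first condition
reads
\[
|m|\le\frac{d+c-2}{2}=\lfloor d/2\rfloor .
\]
Since $z_m=c-|a'|+2|a'-m|$, the second one reads
\[
|a'-m|\le\frac{d-c-2}{2}=\lceil d/2\rceil-2 .
\]
The two conditions exclude each other. They hold for $B(\lfloor d/2\rfloor)$
and $B(\lceil d/2\rceil-2)$ vectors $m$, respectively.
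\end{proof}

\begin{remark}
For $e_{n,d}$ with $d$ odd, (\ref{identity}) is Lee's decomposition. For $d$
odd and arbitrary $a'$, the same grid and the same hyperplanes were used by
Dannetun \cite{Dan} to compute Betti numbers, following work of Diethorn et
al.\ on squares. The even case depends on the choice $c=2$. For example,
\[
768\,e_{5,4}=\sum_{\epsilon\in\{\pm1\}^4}\epsilon_2\epsilon_3\epsilon_4\epsilon_5\,
(2+\epsilon_2+\dots+\epsilon_5)\,(2X_1+\epsilon_2X_2+\dots+\epsilon_5X_5)^4 ,
\]
and the four summands with exactly three minus signs vanish.
\end{remark}

To deal with nonreduced schemes we use the method of Ranestad and Schreyer
\cite{RS}, keeping even and odd degrees apart.

\begin{lemma}\label{parity}
Let $F=e_{n,d}$ and let $Z$ be a zero-dimensional scheme with
$I_Z\subset\Ann(F)$. Let $q$ be a general linear combination of
$x_1^2,\dots,x_n^2$. Then, for every integer $u$,
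\[
\deg Z=\sum_{j\equiv u\ (2)}\dim[R/(I_Z,q)]_j\ \ge\ \sum_{j\equiv u\ (2)}h_F(j).
\]
\end{lemma}

\begin{proof}
The squares of the variables have no common zero in $\PP^{n-1}$. So $q$
vanishes at no point of $Z$, and it is a nonzerodivisor on $R/I_Z$. Thus
$\dim[R/(I_Z,q)]_j=H_Z(j)-H_Z(j-2)$, and the first sum telescopes to $\deg Z$.
The inequality holds because $(I_Z,q)\subset\Ann(F)$.
\end{proof}

The last preparatory result uses products of differences of variables. These
are the elements of the annihilator that appear in \cite[Proposition 3.2]{MR}.

\begin{proposition}\label{unique}
Let $F=e_{n,2k+1}$ with $k\ge1$ and $n\ge2k+2$. Let $Z$ be a set of
$\sum_{j=0}^k\binom nj$ distinct points with $I_Z\subset\Ann(F)$. Then $Z$
consists of the points $[\pm1:\dots:\pm1]$ with at most $k$ minus signs.
\end{proposition}

\begin{proof}
Put $\fa=(x_1^2,\dots,x_n^2)$. By Lemma \ref{link} and the symmetry of $h_F$,
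the sum of $h_F(j)$ over even $j$ and the sum over odd $j$ both equal
$\sum_{j=0}^k\binom nj$. So equality holds in Lemma \ref{parity} for both
parities, and $(I_Z,q)=\Ann(F)$. Let $W$ be the set of vectors $p\in K^n$ with
$[p]\in Z$ and $q(p)=1$. Then every form of degree $j$ in $\Ann(F)$ agrees on
$W$ with a form of degree $j-2$. In particular, $x_i^2$ is a constant $c_i$ on
$W$.

The algebra $D=R/(x_1^2-c_1,\dots,x_n^2-c_n)$ has the squarefree monomials as a
basis, and its elements define functions on $W$. The degree and the top form of
an element of $D$ will refer to this basis.

\vskip 2mm
\noindent{\bf Claim:} An element $g\in D$ of degree at most $k$ that vanishes
on $W$ is zero.

\noindent{\bf Proof of the Claim.} Since $W=-W$, the even and the odd part of
$g$ both vanish on $W$. So we may assume that $g=g_j+g_{j-2}+\cdots$, where
$g_i$ is a combination of squarefree monomials of degree $i$, $j\le k$ and
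$g_j\ne0$. Then $g_j+qg_{j-2}+q^2g_{j-4}+\cdots$ belongs to $I_Z$. Hence
$g_j\in[\Ann(F)]_j=[\fa]_j$, which is impossible. This proves the Claim.

\vskip 2mm
Let $\phi=(x_1-x_2)(x_3-x_4)\cdots(x_{2k+1}-x_{2k+2})$. We have
\[
(x_1-x_2)\circ F=(X_2-X_1)\,e_{n-2,2k-1}(X_3,\dots,X_n).
\]
Repeating this step shows that the first $k$ factors of $\phi$ send $F$ to
$\prod_{i=1}^k(X_{2i}-X_{2i-1})\cdot(X_{2k+1}+\dots+X_n)$, which the last
factor kills. So $\phi\in\Ann(F)$, and $\phi$ agrees on $W$ with some
$\psi\in D$ of degree at most $k-1$.

Write $\phi=(x_1-x_2)\phi'$. Multiplying by $x_1+x_2$ and using the Claim, we
obtain
\begin{equation}\label{syz}
(c_1-c_2)\,\phi'=(x_1+x_2)\,\psi\qquad\text{in } D .
\end{equation}
Every monomial of degree $k$ on the right side is divisible by $x_1$ or $x_2$.
But $\phi'$ is a nonzero form of degree $k$ that involves neither variable.
Hence $c_1=c_2$. The same argument applies after any permutation of the
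variables, so all the $c_i$ are equal. Their common value is nonzero because
$0\notin W$. Thus every point of $Z$ is represented by a vector of signs.

Now (\ref{syz}) and its analogues for the other factors of $\phi$ give
$(x_{2i-1}+x_{2i})\psi=0$ in $D$ for $1\le i\le k+1$. Suppose that $\psi\ne0$.
Then its top form is a nonzero element of $R/\fa$ killed by these $k+1$ linear
forms. Write $R/\fa$ as the tensor product of the algebras
$K[x_{2i-1},x_{2i}]/(x_{2i-1}^2,x_{2i}^2)$, $1\le i\le k+1$, and one further
factor. The common kernel of the $k+1$ linear forms is the tensor product of
their separate kernels with this further factor. Each separate kernel lies in
positive degree, so $\deg\psi\ge k+1$, a contradiction.

Therefore $\psi=0$ and $\phi$ vanishes on $Z$, as do all its images under
permutations of the variables. This excludes every vector with at least $k+1$
signs of each kind. So $Z$ is contained in the set described in the statement.
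That set has at most $\sum_{j=0}^k\binom nj$ points, and hence it equals $Z$.
\end{proof}

\noindent{\em Proof of Theorem} \ref{main}.
(1) Proposition \ref{upper} gives a decomposition over $\mathbb Q$ with the
stated number of summands. For the lower bound, let $F=F_{a,d}$,
$u=\lfloor d/2\rfloor$ and $v=\lceil d/2\rceil$. Let $b_j=B(j)-B(j-1)$ be the
Hilbert function of $K[x_2,\dots,x_n]/(x_2^{a_2+1},\dots,x_n^{a_n+1})$.

As $a_1=1$, we have $x_1^2\circ F=0$, and $F'=x_1\circ F$ is the form
$F_{a',d-1}$ in $X_2,\dots,X_n$. Lemma \ref{link}, whose proof is valid in any
number of variables, gives
\[
h_F(u)=b_u+b_{u-1}\qquad\text{and}\qquad h_{F'}(j)=b_j\ \text{ for } j\le (d-1)/2 .
\]
Since $u-2\le v-2\le(d-1)/2$, Proposition \ref{lower} yields
\[
\rk(F)\ge b_u+b_{u-1}+B(u-2)+B(v-2)=B(u)+B(v-2).
\]

\vskip 2mm
(2) For $a=(1,\dots,1)$ we have $b_j=\binom{n-1}{j}$. So (1) gives
\[
\rk(e_{n,2k})=b_k+b_{k-1}+2B(k-2)=\binom nk+2\sum_{j=0}^{k-2}\binom{n-1}{j}.
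\]
By Lemmas \ref{link} and \ref{parity}, the symmetry of the Hilbert function and
Pascal's rule,
\[
\crk(e_{n,2k})\ \ge\ \binom nk+2\sum_{i\ge1}\binom{n}{k-2i}
=\binom nk+2\sum_{j=0}^{k-2}\binom{n-1}{j}.
\]
As $\crk\le\rk$, the two ranks coincide.

\vskip 2mm
(3) Let $n\ge3$ and $a=(1,k,\dots,k)$. Then $2k\le|a|$, and
$B(j)=\binom{n-1+j}{n-1}$ for $0\le j\le k$. By (1),
\[
\rk(F_{a,2k})=\binom{n+k-1}{n-1}+\binom{n+k-3}{n-1}.
\]
For $n=3$ this is the value $k^2+k+1$ found by De Paris. For $n=4$ we compute
\[
\binom{k+3}{3}+\binom{k+1}{3}-\frac14\binom{2k+3}{3}=\frac{3(k+1)}{4}.
\]
By Proposition \ref{generic}, when $k\ge3$ the rank of $F_{a,2k}$ exceeds the
generic rank by $\lfloor 3(k+1)/4\rfloor>0$. When $k=2$ and $n=4,5,6$, the
ranks are $11$, $16$ and $22$, while the generic ranks are $10$, $15$ and $21$.

\vskip 2mm
(4) Write $d=2k+1$. By (1) and Pascal's rule, we recover Lee's formula
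$\rk(e_{n,d})=B(k)+B(k-1)=\sum_{j=0}^k\binom nj$. So Proposition \ref{unique}
determines the points of any minimal decomposition. The powers that occur in a
minimal decomposition are linearly independent, and hence the summands are
determined as well.
\qed

\vskip 2mm
The uniqueness in Theorem \ref{main}(4) has no counterpart in even degree. Any
of the $n$ coordinates can be the doubled one in (\ref{identity}), and there
are sporadic minimal decompositions too, as the following example shows.

Consider the vectors $y\in\{\pm1\}^{23}$ whose set of minus signs is empty, a
single element, one of the $253$ blocks of the Steiner system $S(4,7,23)$, or
everything. These four classes have coordinate sums $\sigma_i=23,21,9,-23$, and
each of them is a $4$-design. Hence the average over the $i$-th class of a
product of $j\le4$ distinct coordinates is a polynomial in $\sigma_i$,
independent of the class, of degree and parity $j$ and with leading coefficient
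$(23-j)!/23!$. Spread the weight $\prod_{i'\ne i}(\sigma_i-\sigma_{i'})^{-1}$
evenly over the $i$-th class. The weighted sum of such a product is then $0$
for $j\le2$, it is $\rho=20!/23!$ for $j=3$, and it is
$\rho\,(\sigma_1+\dots+\sigma_4)/20=3\rho/2$ for $j=4$. Therefore the weighted
sum of the powers $L_{(3/2,\,y)}^4$ equals $36\rho\,e_{24,4}$. It has
$278=\binom{24}{2}+2$ summands, so it is minimal by Theorem \ref{main}(2).

\end{document}
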